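# Sharp modeling error estimates for 3D-1D vascular flow and tumor growth models on branching networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify 3D-1D models of vascularized tissue on branching networks. The reference problem couples Stokes flow in three-dimensional vessels and junctions to Darcy flow in the tissue through permeable walls. If δ is the slenderness of the vessels, the 3D-1D model approximates it with relative error $O(\delta^{1/2})$ in the energy norm and $O(\delta)$ in the total dissipation. The constants do not depend on the number of vessels, the topology of the network, or the ratio of the largest to the smallest radius. The exponent $1/2$ is optimal. We obtain the same rate for a nonlinear multispecies Cahn–Hilliard tumor model supplied by the network, including dense networks in which the exchange across the walls stays of order one.

## 1. Introduction

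We ask whether a tissue model in which blood vessels are replaced by lines describes the three-dimensional problem it stands for. Fritz, Jha, Köppl, Oden and Wohlmuth [3] couple a multispecies phase-field tumor model to flow and transport on a graph, and prove existence of weak solutions for small permeabilities. They point out that the coupling reduces a 3D-3D model, but they do not estimate the resulting error. To be useful for a microvascular bed, such an estimate must allow junctions and must not deteriorate as the number of vessels grows. Indeed, the exchange through any fixed network vanishes as its radii tend to zero.

The analysis of 3D-1D problems goes back to D'Angelo and Quarteroni [2]. Modeling errors for scalar elliptic problems were estimated by Köppl, Vidotto, Wohlmuth and Zunino [6] in a 2D-0D setting, and by Laurino and Zunino [7]. Masri, Zeinhofer, Kuchta and Rognes [10] treat linear transport with prescribed velocities. The closest work is that of Ohm and Strikwerda [12], who pass from a Stokes–Darcy system to a 3D-1D model for one unbranched vessel of radius $R$. Their rate $R^{1/6}|\log R|$ is limited by a tapering tip, a geometry that we do not cover. Kirchhoff's law for Stokes flow in impermeable thin tubes is justified in [9, 13], and we borrow from that theory the idea of joining Poiseuille flows inside the junctions. Mel'nyk and Rohde [11] study reactive transport along a branched fracture in a planar bulk domain. To our knowledge, there is no previous error estimate for the Stokes–Darcy problem on a branching network, none that is uniform in the network, and none for a 3D-1D phase-field tumor model.

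We prove such estimates. The main difficulty is that the 3D-1D solution is singular along the vessels, and global elliptic estimates depend on the network. We show instead that the regions where the two models differ contain at most a fraction $C\delta$ of the energy of the 3D-1D solution. At the vertices this follows from a barrier growing like the square root of a logarithm, modeled on the classical line-charge approximation of a thin conductor. Along the edges it follows from the local symmetries of the equation.

Section 2 introduces the models, and Section 3 collects inequalities that are uniform in the network. Section 4 states the results, which are proved in Sections 5 and 6.

## 2. Derivation of the models

### 2.1. Setup and notation

Let $\Omega\subset\mathbb R^3$ be a bounded $C^{1,1}$ domain or a box, and let $\Lambda\subset\overline\Omega$ be a finite graph with straight edges. An edge $e$ has length $|e|$, radius $R_e$, unit tangent $\tau$ and cylindrical coordinates $(r,\vartheta,s)$. Near a vertex, $s$ is measured from that vertex. Let $T_e=\{r<R_e,\ 0<s<|e|\}$, let $\Gamma_e$ be its lateral surface, and let $\Gamma=\bigcup_e\Gamma_e$.

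Functions in $H^1(\Lambda)$ are continuous at the vertices. The operator $\Pi$ extends them from $e$ to $\Gamma_e$, independently of $\vartheta$. A bar denotes the mean over $\vartheta$, and a prime denotes $\partial_s$.

Fix $M\ge2$ and a slenderness $\delta>0$. For edges $e$ and vertices $a$ put
$$\ell_e=R_e/\delta,\quad R_a=\max_{e\ni a}R_e,\quad \ell_a=R_a/\delta,\quad \rho_a=16MR_a,\quad B_a=\Omega\cap B(a,3\rho_a).$$
Without an index, $R$ and $\ell$ denote the local values. Let $\Lambda^\circ$ consist of the points of $\Lambda$ at distance more than $\rho_a$ from each vertex $a$. The corresponding parts of the cylinders and their surfaces are $T^\circ$ and $\Gamma^\circ$. The pieces $\{s<2\rho_a\}$ of the edges are called *end zones*, and their union is $\Lambda^\bullet$.

The lumen $\Omega_v\subset\Omega$ is an open set that coincides with $\bigcup_eT_e$ outside the balls $B(a,\rho_a/2)$. The tissue is $\Omega_t=\Omega\setminus\overline{\Omega_v}$. The wall is $\Gamma_*=\Omega\cap\partial\Omega_v$, and its normal $n$ points out of the lumen. The junction at $a$ is $N_a=(\Omega_v\cap B_a)\setminus\overline{T^\circ}$, with wall $\Gamma_{*,a}=\Gamma_*\cap\partial N_a$. Throughout we assume the following.

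- **(G1)** At each vertex at most $M$ edges meet, and their radii differ by a factor at most $M$. The balls $B(a,4\ell_a)$ are disjoint, and each meets only the cylinders of the edges at $a$. Either $B(a,4\ell_a)\subset\Omega$, or $a$ is a *port*. At a port, $\Omega\cap B(a,4\ell_a)$ is a half ball, a single edge leaves its flat face perpendicularly, and the lumen is the cylinder of this edge, with inlet disc $I_a\subset\partial\Omega$. There is at least one port.
- **(G2)** For $x\in e\cap\Lambda^\circ$ let $d(x)=\min\{\ell_e,s,|e|-s\}$. The ball $B(x,d(x)/M)$ lies in $\Omega$ and meets neither another cylinder nor any $B(a,\rho_a/2)$.
- **(G3)** After scaling by $1/R_a$, the sets $N_a$ and $\Omega_t\cap B_a$ are connected Lipschitz domains with a common Lipschitz character.

Thus vessels are long and well separated compared with their own radii, and branching angles are bounded below. Cycles, closed ends and arbitrarily many generations of branching are allowed.

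Let $\Sigma$ be the part of $\partial\Omega$ outside the balls $B(a,3\ell_a)$. We fix a possibly empty Dirichlet part $\Sigma_D\subset\Sigma$.

### 2.2. Three-dimensional flow model

Quantities of the resolved model carry a star. Blood of viscosity $\eta$ obeys the Stokes equations in $\Omega_v$, with stress $\mathbb T$ and symmetric gradient $Du_*$. The tissue velocity $v_*=-K\nabla p_*$ is divergence free. On the wall we impose no tangential slip, conservation of mass and Starling's law:
$$u_*\times n=0,\qquad u_*\cdot n=v_*\cdot n=L_p(-n\cdot\mathbb Tn-p_*).$$
On $I_a$ we impose $u_*\times n=0$ and $-n\cdot\mathbb Tn=P_a$. Further, $p_*=p_\infty\in H^1(\Omega)$ on $\Sigma_D$, and no fluid crosses the rest of $\partial\Omega$.

Let $\mathbf V=\{w\in H^1(\Omega_v;\mathbb R^3):\operatorname{div}w=0,\ w\times n=0\text{ on }\partial\Omega_v\}$ and
$$\mathsf a(u,w)=2\eta\int_{\Omega_v}Du:Dw+\frac1{L_p}\int_{\Gamma_*}(u\cdot n)(w\cdot n),\qquad \mathsf P(w)=\sum_{\text{ports}}P_a\int_{I_a}w\cdot n .$$
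The weak formulation for $(u_*,p_*)\in\mathbf V\times H^1(\Omega_t)$ is
$$\mathsf a(u_*,w)+\int_{\Gamma_*}p_*\,w\cdot n+\mathsf P(w)=0,\qquad K\int_{\Omega_t}\nabla p_*\cdot\nabla q=\int_{\Gamma_*}q\,u_*\cdot n, \tag{2.1}$$
for all $w\in\mathbf V$ and all $q\in H^1(\Omega_t)$ vanishing on $\Sigma_D$. The dissipation is $E_*=\mathsf a(u_*,u_*)+K\int_{\Omega_t}|\nabla p_*|^2$.

### 2.3. One-dimensional model for flow in the network

Put $k_e=\pi R_e^4/(8\eta)$. The 3D-1D model of [3], without its capillary force, seeks $(p,p_v)\in H^1(\Omega)\times H^1(\Lambda)$ with $p=p_\infty$ on $\Sigma_D$ and $p_v=P_a$ at the ports, such that
$$K\int_\Omega\nabla p\cdot\nabla q+\int_\Lambda k_e\,p_v'q_v'+\int_\Gamma J\,(\Pi q_v-q)=0,\qquad J=L_p(\Pi p_v-p), \tag{2.2}$$
for all $(q,q_v)$ with the corresponding homogeneous data. The flow rate $Q=-k_ep_v'$ satisfies $Q'=-2\pi R_e\bar J$ on the edges and Kirchhoff's law at the interior vertices. The dissipation is
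$$E=K\int_\Omega|\nabla p|^2+\int_\Lambda\frac{Q^2}{k_e}+\frac1{L_p}\int_\Gamma J^2 .$$
On $T^\circ$ the model predicts the Poiseuille flow
$$u^P=Q(s)\,\omega_e(r)\,\tau,\qquad \omega_e(r)=\frac{2}{\pi R_e^2}\Big(1-\frac{r^2}{R_e^2}\Big).$$
In the junctions we set $u^P=0$ and $\nabla u^P=0$. Similarly, $J^\circ=J$ on $\Gamma^\circ$ and $J^\circ=0$ on $\Gamma_*\setminus\Gamma^\circ$.

### 2.4. Constituents and tumor model

As in [3], the vector $\boldsymbol\phi$ collects proliferative, hypoxic and necrotic cells $\phi_P,\phi_H,\phi_N$, the nutrient $\phi_\sigma$, and the fields $\phi_{MDE},\phi_{TAF},\phi_{ECM}$. The nutrient in the blood is $c$, and $\mathcal C(x)=\max\{0,\min\{1,x\}\}$. We describe both models at once with the following notation.

| | tissue $O$ | wall $W$ | $(c,\zeta)_v$ | $v$ | $\mathbf b$ | $j$ |
|---|---|---|---|---|---|---|
| resolved | $\Omega_t$ | $\Gamma_*$ | $\delta^{-2}\int_{\Omega_v}c\zeta$ | $-K\nabla p_*$ | $\delta^2u_*$ | $u_*\cdot n$ |
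| 3D-1D | $\Omega$ | $\Gamma$ | $\int_\Lambda\pi\ell_e^2\,c\zeta$ | $-K\nabla p$ | $Q/(\pi\ell_e^2)$ | $J$ |

In $O$, for $\alpha\in\{P,H\}$, $\beta\in\{MDE,TAF\}$ and $\gamma\in\{N,ECM\}$,
$$\begin{aligned}
&\partial_t\phi_\alpha+\operatorname{div}(\mathcal C(\phi_\alpha)v)=m_\alpha\Delta\mu_\alpha+S_\alpha(\boldsymbol\phi),\qquad \mu_\alpha=-\varepsilon_\alpha^2\Delta\phi_\alpha+f_\alpha(\boldsymbol\phi),\\
&\partial_t\phi_\sigma+\operatorname{div}(\mathcal C(\phi_\sigma)v)=D_\sigma\Delta\phi_\sigma-\chi_c\Delta(\phi_P+\phi_H)+S_\sigma(\boldsymbol\phi)+J_\sigma\delta_W,\\
&\partial_t\phi_\beta=D_\beta\Delta\phi_\beta+S_\beta(\boldsymbol\phi),\qquad \partial_t\phi_\gamma=S_\gamma(\boldsymbol\phi).
\end{aligned}\tag{2.3}$$
Here $f_\alpha=\partial_{\phi_\alpha}\Psi-\chi_c\phi_\sigma-\chi_h\phi_{ECM}$, and natural no-flux conditions hold on $\partial O$. The exception is the nutrient, which crosses the wall with the upwind Kedem–Katchalsky flux
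$$J_\sigma=(1-r_\sigma)\big(j_+\mathcal C(c)-j_-\mathcal C(\phi_\sigma)\big)+L_\sigma(c-\phi_\sigma),\qquad 0\le r_\sigma\le1 .$$
On $\Gamma$, $c$ stands for $\Pi c$. In the resolved lumen,
$$\delta^{-2}(\partial_tc-D_v\Delta c)+\operatorname{div}(\mathcal C(c)u_*)=0,$$
with outward flux $J_\sigma$. On the graph,
$$\pi\ell_e^2(\partial_tc-D_vc'')+(\mathcal C(c)Q)'=-2\pi R_e\overline{J_\sigma}, \tag{2.4}$$
with Kirchhoff conditions. At the ports, $c$ takes prescribed constant values.

The factor $\delta^{-2}$ gives the blood a storage capacity and a conductance that do not vanish with the radius, as is implicit in the 1D equation of [3]. Unlike [3], we average the pointwise flux in (2.4), so that the exchange conserves mass.

## 3. Analytical Preliminaries

We always assume $\delta\le\delta_0$ with $\delta_0$ small. The threshold $\delta_0$ and the constants in $\lesssim$ depend only on $M$ and the Lipschitz character in (G3). In Lemma 2, Theorem 2 and Section 6 they may also depend on $\Omega$, the final time and the coefficients in (A3). We write $\|\cdot\|_X$ for the norm of $L^2(X)$.

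**Lemma 1.**

(i) *Every $\psi\in H^1(\Omega_t)$ has an extension $\tilde\psi\in H^1(\Omega)$ with $\|\nabla\tilde\psi\|_\Omega\lesssim\|\nabla\psi\|_{\Omega_t}$. If all radii are at most one, then also $\|\tilde\psi\|_{H^1(\Omega)}\lesssim\|\psi\|_{H^1(\Omega_t)}$.*

(ii) *Let $Y$ be a junction, or a piece of $T^\circ$ of length comparable to its radius. For $w\in\mathbf V$,*
$$R^{-2}\|w\|_Y^2+R^{-1}\|w\|_{\partial Y}^2+\|\nabla w\|_Y^2\lesssim\|Dw\|_Y^2 .$$

(iii) *For $f\in H^1(B_a)$ we have $\|f\|^2_{\Gamma_*\cap B_a}\lesssim\|f\|^2_{\Gamma\cap B_a}+R\|\nabla f\|^2_{B_a}$. The same holds with $\Gamma$ and $\Gamma_*$ exchanged.*

*Proof.* (i) We use the construction of [1]. Cover the lumen, with bounded overlap, by the sets $B_a$ and by cells $\{r<2R_e,\ |s-s_i|<R_e\}$. Their rescaled tissue parts are uniformly Lipschitz. In each cell subtract the mean of $\psi$, extend, and add the mean back. Glue the extensions with a partition of unity whose gradients are $O(1/R)$. Poincaré's inequality controls the differences of neighboring means, which gives the gradient bound. The $L^2$ bound holds cell by cell, up to $R\|\nabla\psi\|$.

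(ii) By Korn's inequality, the estimate holds for $w$ minus a rigid motion. Each $Y$ has a cylindrical piece of wall, on which $w\times n=0$. No nonzero rigid motion is normal to such a piece. Hence the rigid motion is also controlled by $\|Dw\|_Y$.

(iii) Both surfaces have area comparable to $R^2$. Apply the scaled trace and Poincaré inequalities to $f$ minus its mean. ∎

Both flow problems are uniquely solvable by the Lax–Milgram theorem. If $\Sigma_D=\emptyset$, one first solves (2.1) with $p_*$ modulo constants and $\int_{\Gamma_*}w\cdot n=0$. A test field with nonzero flux through the wall then determines the constant.

**Lemma 2.** *Suppose that $R/M\le R_e\le R$ for all edges, and put $\ell=R/\delta$. Then $|\Lambda|\lesssim\ell^{-2}$, and there are $O(\ell^{-3})$ vertices. The $48MR$-neighborhood of $\Lambda$ has volume $O(\delta^2)$. Moreover,*
$$\int_\Gamma|\psi|\lesssim\int_\Omega\big(|\nabla\psi|+R\ell^{-2}|\psi|\big). \tag{3.1}$$

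*Proof.* By (G1) and (G2), the cylinders of radius $t=\ell_e/(4M)$ around the edges lie in $\Omega$ and have bounded overlap. Together with (G1), this gives the counting statements. On each radial ray,
$$R_e|\psi(R_e)|\lesssim\int_{R_e}^t\big(|\partial_r\psi|+R_et^{-2}|\psi|\big)\,r\,dr .$$
Integration in $\vartheta$ and $s$ gives (3.1). ∎

We also use the $L^p$ theory of the Neumann problem [14]; for a box it follows by reflection. If $\mathcal F\in W^{1,6/5}(\Omega)'$ and $\mathcal F(1)=0$, then the solution of $\int_\Omega\nabla G\cdot\nabla\psi=\mathcal F(\psi)$ satisfies
$$\|\nabla G\|_{L^6}\le C(\Omega)\|\mathcal F\|_{(W^{1,6/5})'}. \tag{3.2}$$
Note that $L^2(\Omega)\subset W^{1,6/5}(\Omega)'$.

## 4. Main results

**Assumption 1.** The constants $K,\eta,L_p$ are positive, and for every edge

- **(A1)** $L_pR_e\le MK$ and $K\eta\le M\delta^2R_e^2$.

The first condition allows wall permeabilities as large as $K/R_e$. The second says that the pore scale $\sqrt{K\eta}$ of the tissue is small compared with the vessels. It implies $K\ell_e^2\lesssim k_e$.

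**Theorem 1 (Modeling error for the flow).** *Under Assumption 1,*
$$K\int_{\Omega_t}|\nabla(p_*-p)|^2+\eta\int_{\Omega_v}\Big(|\nabla u_*-\nabla u^P|^2+\frac{|u_*-u^P|^2}{R^2}\Big)+\frac1{L_p}\int_{\Gamma_*}|u_*\cdot n-J^\circ|^2\le C\delta E \tag{4.1}$$
*and*
$$|E_*-E|\le C\delta E. \tag{4.2}$$
*The constant $C$ depends only on $M$ and the Lipschitz character of the junctions.*

*The order in (4.1) is optimal, even outside the junctions. Take $\Sigma_D=\emptyset$. Fix the graph, the rescaled junctions, and $\ell_e,k_e,K,L_p,P_a$, and let $\delta\to0$. Suppose that two nonparallel edges $e,e'$ meet at $a$, and that $\liminf|Q|_e(a)|>0$. Then*
$$\liminf_{\delta\to0}\ \frac{\eta}{\delta E}\int_{T^\circ}|\nabla(u_*-u^P)|^2>0. \tag{4.3}$$

One bent vessel between two ports at different pressures satisfies the last hypothesis. If $\Sigma_D=\emptyset$, then $E_*$ and $E$ are the quadratic forms of the conductance matrices, which map port pressures to port flow rates. By (4.2), these matrices agree up to factors $1\pm C\delta$.

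We turn to the tumor model. Let $\mathcal N=(I-\Delta)^{-1}$ on $O$ with Neumann conditions, and let $(\cdot,\cdot)$ be the product of $L^2(O)$. For $U=(\boldsymbol\phi,c)$ define the Hilbert norms
$$\begin{aligned}
\|U\|_{\mathbb H}^2&=\Theta\sum_{\alpha=P,H}(\phi_\alpha,\mathcal N\phi_\alpha)+\sum_{\iota\ne P,H}\|\phi_\iota\|_O^2+\|c\|_v^2,\\
\|U\|_{\mathbb V}^2&=\sum_{\iota\neq N,ECM}\|\nabla\phi_\iota\|_O^2+\sum_\iota\|\phi_\iota\|_O^2+\|c\|_v^2+\|\nabla c\|_v^2+L_\sigma\|c-\phi_\sigma\|_W^2 .
\end{aligned}$$
The constant $\Theta$ is fixed in Lemma 4. Let $\mathbb V_0$ be the subspace of $\mathbb V$ with $c=0$ at the ports.

We interpret $\mu_\alpha$ as the functional $\xi\mapsto\varepsilon_\alpha^2(\nabla\phi_\alpha,\nabla\xi)+(f_\alpha,\xi)$, and we test the Cahn–Hilliard equations with $\Theta\mathcal N\xi_\alpha$. For $\Xi=(\boldsymbol\xi,\zeta)\in\mathbb V_0$ this gives
$$\begin{aligned}
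\langle\mathcal A(U),\Xi\rangle={}&\Theta\sum_{\alpha=P,H}\Big[m_\alpha\langle\mu_\alpha,\xi_\alpha-\mathcal N\xi_\alpha\rangle-(\mathcal C(\phi_\alpha)v,\nabla\mathcal N\xi_\alpha)-(S_\alpha,\mathcal N\xi_\alpha)\Big]\\
&+\big(D_\sigma\nabla\phi_\sigma-\chi_c\nabla(\phi_P+\phi_H)-\mathcal C(\phi_\sigma)v,\nabla\xi_\sigma\big)+(D_v\nabla c-\mathcal C(c)\mathbf b,\nabla\zeta)_v\\
&+\int_WJ_\sigma(\zeta-\xi_\sigma)+\sum_{\beta=MDE,TAF}D_\beta(\nabla\phi_\beta,\nabla\xi_\beta)-\sum_{\iota\ne P,H}(S_\iota,\xi_\iota).
\end{aligned}$$

**Definition 1 (Weak solution).** A weak solution with datum $U_0\in\mathbb V$ is a function $U$ with $U-U_0\in L^2(0,T;\mathbb V_0)\cap H^1(0,T;\mathbb V_0')$, $U(0)=U_0$ and $\partial_tU+\mathcal A(U)=0$. The pivot space is $\mathbb H$.

Fix a smooth function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For a function $f$ on an edge put
$$\hat f=f(a)+\chi(s/\rho_a)\,(f-f(a))\quad\text{in the end zone at }a,\qquad \hat f=f\quad\text{elsewhere}.$$
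We regard $\hat c$ as a function on $\Omega_v$ that is constant on cross-sections and on junctions. We write $\mathcal LU=(\boldsymbol\phi|_{\Omega_t},\hat c)$.

**Assumption 2.**

- **(A2)** $\Sigma_D=\emptyset$, $R/M\le R_e\le R$, and $R\le M\ell^2$ with $\ell=R/\delta$. The numbers $K$ and $\eta/(\delta R)^2$ lie in $[1/M,M]$. Also $L_p\le M$ and $1/M\le L_\sigma\le M/R$.
- **(A3)** The constants $m_\alpha,\varepsilon_\alpha,D_\sigma,D_\beta,D_v>0$ and $\chi_c,\chi_h\geq0$ are fixed. The functions $\nabla\Psi$ and $S_\iota$ are fixed and globally Lipschitz.
- **(A4)** $|P_a|\le M$ and $|p_v'|\le M$.
- **(A5)** The datum of the 3D-1D model satisfies $\mathcal A(U_0)\in\mathbb H$ and $\|U_0\|_{\mathbb V}+\|\mathcal A(U_0)\|_{\mathbb H}\le M$.

Remarks on the assumptions:

- (A2) The condition $R\le M\ell^2$ bounds the wall area per unit volume. It covers fixed networks, where $\ell\sim1$. It also covers dense networks with $\ell^2\sim R$, where the exchange is of order one. No permeability has to be small.
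- (A3) The truncated double-well potential of [3] is admissible. So are its sources, once the Heaviside functions are smoothed and the arguments cut off.
- (A4) This bounds the blood velocity computed from the linear problem (2.2). We show below that $|p_v|+|p_v''|\lesssim1$. Hence the bound on $p_v'$ is automatic when the edge lengths are bounded below.
- (A5) This is the usual compatibility condition. By Lemma 4, one implicit Euler step of fixed small size produces such a datum from any bounded element of $\mathbb H$, if the port values come from a fixed Lipschitz function on $\overline\Omega$.

**Theorem 2 (Modeling error for the tumor model).** *Let Assumptions 1 and 2 hold, and let $T>0$. The 3D-1D model has a unique weak solution $U$ with datum $U_0$. The resolved model has a weak solution with datum $\mathcal LU_0$, and every such solution $U_*$ satisfies*
$$\|U_*-\mathcal LU\|_{L^\infty(0,T;\mathbb H_*)}+\|U_*-\mathcal LU\|_{L^2(0,T;\mathbb V_*)}\le C\delta^{1/2}. \tag{4.4}$$
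*The constant $C$ does not depend on the network.*

In particular, the proliferative cells, the hypoxic cells and the nutrient are approximated to order $\delta^{1/2}$ in $L^2(0,T;H^1(\Omega_t))$.

## 5. Proof of Theorem 1

### 5.1. Non-concentration of the energy

Let $\kappa>0$ satisfy $\kappa R_e\lesssim1$. We consider $z\in H^1(\Omega)$ and $b\in H^1(\Lambda)$ with
$$\int_\Omega\nabla z\cdot\nabla\psi+\kappa\int_\Gamma(z-\Pi b)\psi=\mathcal F(\psi)\quad\text{for all }\psi\in H^1(\Omega)\text{ vanishing on }\Sigma. \tag{5.1}$$
Put $o_a(b)=\sup_{\Lambda\cap B(a,3\ell_a)}|b-b(a)|$ and
$$\mathcal E(z,b)=\|\nabla z\|_\Omega^2+\kappa\|z-\Pi b\|_\Gamma^2,\qquad
\mathcal D(z,b)=\|\nabla z\|_{T^\circ}^2+\sum_a\big(\|\nabla z\|_{B_a}^2+\kappa\|z-\Pi b\|_{\Gamma\cap B_a}^2\big).$$

**Proposition 1.** *If $\mathcal F=0$, then*
$$\mathcal D(z,b)+\kappa\int_{\Gamma^\circ}\big(|z-\bar z|^2+R^2|\partial_sz|^2\big)\lesssim\delta\,\mathcal E(z,b)+\delta\sum_a\ell_a\,o_a(b)^2+|\log\delta|\int_\Lambda R^2|b'|^2 .$$
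*The last two terms are $O\big(\delta\int_\Lambda\ell^2|b'|^2\big)$.*

*Proof.* In Steps 1–3 we fix a vertex $a=0$, normalize $b(a)=0$, and write $R=R_a$, $\ell=\ell_a$, $B_t=B(0,t)$. At a port we first reflect evenly across the flat face. Let $e$ be an edge at $a$ of radius $R$, and put
$$\mathcal E_a=\|\nabla z\|^2_{B_{3\ell}}+\kappa\|z-\Pi b\|^2_{\Gamma\cap B_{3\ell}}+\ell\,o_a(b)^2 .$$

*Step 1 (Maximum bound).* Let $w=(|z|-o_a(b))_+$. Test (5.1) with $\pm\psi\min\{(\pm z-o_a(b))_+/h,1\}$, where $\psi\ge0$, and let $h\downarrow0$. This gives
$$-\Delta w+\kappa w\,\delta_\Gamma\le0\quad\text{in }B_{3\ell}. \tag{5.2}$$
Moreover, $w\le|z-\Pi b|$ on $\Gamma\cap B_{3\ell}$. On rays perpendicular to $e$ we have, for $R<r<\ell$,
$$w(r)^2\le2w(R)^2+2|\log\delta|\int_R^\ell|\partial_rw|^2\,r\,dr .$$
Integrate over $\{R<r<\ell,\ 0<s<\ell\}$ and apply Poincaré's inequality in $B_{3\ell}$. Since $w$ is subharmonic, we obtain
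$$\sup_{B_{5\ell/2}}w^2\lesssim\ell^{-3}\int_{B_{3\ell}}w^2\lesssim\Big(|\log\delta|+\frac1{\kappa R}\Big)\frac{\mathcal E_a}\ell. \tag{5.3}$$

*Step 2 (Barrier).* Put
$$L(t)=L_0+\log(1+t/R),\qquad L_0=\frac{C_1}{\kappa R},\qquad \lambda=L^{-1/2}.$$
We take $C_1\geq2$ so large that $L_0\ge2$ exceeds the absolute constant $C_0$ below. Let $y(t,\vartheta)$ parametrize $\Gamma_e$, and define
$$\Phi(x)=\int_0^\ell\frac{\lambda(t)}{2\pi}\int_0^{2\pi}\frac{d\vartheta}{|x-y(t,\vartheta)|}\,dt,\qquad h=2\sqrt{L(\ell)}-\Phi .$$
Then $-\Delta h=-(2\lambda/R)\,\delta_{\Gamma'}$, where $\Gamma'=\Gamma_e\cap\{s<\ell\}$.

Let $x\in\Gamma'$ have axial coordinate $s$. The angular mean of $|x-y|^{-1}$ is an even kernel $\mathsf k(t-s)$ with
$$\mathsf k(t)\le1/|t|,\qquad \int_0^t\mathsf k\le C+\log(1+t/R).$$
The function $\lambda$ decreases, and $\lambda(t)-\lambda(s)\le\lambda(s)\log(s/t)$ for $t<s$. The range $t<2s+R$ therefore contributes to $\Phi(x)$ at most
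$$\lambda(s)\Big(C+2\log(1+s/R)+\int_0^s\frac{\log(s/t)}{s-t}\,dt\Big).$$
The last integral equals $\pi^2/6$. In the range $t>2s+R$ we use
$$\frac1{t-s}\le\frac1{t+R}+\frac{s+R}{(t-s)^2}.$$
This range contributes at most $2\sqrt{L(\ell)}-2\sqrt{L(s)}+\lambda(s)$. Adding the two bounds, the logarithmic terms cancel, and
$$h\ge(2L_0-C_0)\lambda\ge L_0\lambda\ge\frac{2\lambda}{\kappa R}\quad\text{on }\Gamma'.$$
The potential $\Phi$ attains its maximum on $\overline{\Gamma'}$, so $h\ge0$ everywhere. Thus $h$ is a supersolution of (5.2).

On $\partial B_{2\ell}$ we have $\Phi\le2L_0^{-1/2}$, and hence $h\ge\sqrt{L(\ell)}$. By (5.3) and the weak comparison principle, $w\lesssim(\mathcal E_a/\ell)^{1/2}h$ in $B_{2\ell}$. For $|x|\le\ell$,
$$\Phi(x)\ge\int_{|x|}^\ell\frac{\lambda(t)\,dt}{t+R+|x|}\ge2\sqrt{L(\ell)}-2\sqrt{L(|x|)}-1 .$$
So $h\le3\sqrt{L(|x|)}$ in $B_{2\ell}$. We conclude that
$$|z(x)|^2+o_a(b)^2\lesssim L(|x|)\,\mathcal E_a/\ell\quad\text{in }B_{2\ell}. \tag{5.4}$$
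Since $\kappa R\,L(t)\lesssim\log(2+t/R)$, it follows in particular that
$$\kappa\|z-\Pi b\|^2_{\Gamma\cap B_a}\lesssim\delta\,\mathcal E_a. \tag{5.5}$$

*Step 3 (Energy decay).* For $R\le t\le\ell$ let $z_t\in H_0^1(B_t)$ solve $-\Delta z_t=\kappa(\Pi b-z)\delta_\Gamma$. The Green function is bounded by the Newtonian kernel, and
$$\int_{\Gamma\cap B_t}\int_{\Gamma\cap B_t}|x-y|^{-1}\lesssim R^2t\log(2+t/R).$$
Hence (5.4) gives
$$\|\nabla z_t\|_{B_t}^2\lesssim\frac t\ell\log^2(2+t/R)\,\mathcal E_a\lesssim\frac t\ell\Big(\frac tR\Big)^{1/4}\mathcal E_a .$$
Since $z-z_t$ is harmonic, $I(t)=\|\nabla z\|_{B_t}^2$ satisfies
$$I(t')\lesssim(t'/t)^3I(t)+t^{5/4}R^{-1/4}\mathcal E_a/\ell\qquad(R\le t'\le t\le\ell).$$
Campanato's iteration [5, Ch. III, Lemma 2.1] yields
$$\|\nabla z\|_{B_t}^2\lesssim\delta\,(t/R)^{5/4}\,\mathcal E_a\qquad(R\le t\le\ell). \tag{5.6}$$

*Step 4 (Estimate along an edge).* Let $x_0\in e\cap\Lambda^\circ$ have coordinate $s_0$. Put $R=R_e$, $t=d(x_0)/(4M)\ge4R$ and $Z_t=\{r<t,\ |s-s_0|<t\}$. By (G2), equation (5.1) in $Z_t$ involves only $\Gamma_e$. We claim that
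$$\int_{T_e\cap Z_{t/2}}|\nabla z|^2+\kappa\int_{\Gamma_e\cap Z_{t/2}}\big(|z-\bar z|^2+R^2|\partial_sz|^2\big)\lesssim\Big(\frac Rt\Big)^{3/2}\|\nabla z\|_{Z_t}^2+|\log\delta|R^2\int_{s_0-t}^{s_0+t}|b'|^2. \tag{5.7}$$
Let $\varphi\in C_c^\infty(Z_t)$ be axisymmetric, with $\varphi=1$ on $Z_{t/2}$ and $|\nabla\varphi|\lesssim1/t$.

By difference quotients, $\partial_sz$ belongs to $H^1_{\rm loc}(Z_t)$ and solves (5.1) there with $b'$ in place of $b$. Testing with $\varphi^2\partial_sz$ gives
$$\|\nabla(\varphi\partial_sz)\|^2_{Z_t}+\kappa\|\varphi\partial_sz\|_\Gamma^2\lesssim X:=t^{-2}\|\nabla z\|_{Z_t}^2+\int_{s_0-t}^{s_0+t}|b'|^2 .$$
A function $f$ vanishing on the boundary of a disc of radius $t$ satisfies $\int_{r<R}f^2\lesssim R^2\log(t/R)\int|\nabla f|^2$. Hence $\|\partial_sz\|^2_{T_e\cap Z_{t/2}}\lesssim R^2\log(t/R)X$. Inside $T_e$ we have $\partial_r(r\partial_r\bar z)=-r\partial_s^2\bar z$. Integrating from the axis gives $\|\partial_r\bar z\|^2_{T_e\cap Z_{t/2}}\lesssim R^2X$.

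It remains to treat $z^\perp=z-\bar z$, which solves (5.1) in $Z_t$ with $b=0$. Put $\varphi_1=\varphi\,(R/(r+R))^{3/4}$ and $f=\varphi_1z^\perp$. Testing with $\varphi_1^2z^\perp$ gives
$$\|\nabla f\|^2+\kappa\|f\|_\Gamma^2=\|z^\perp\nabla\varphi_1\|^2,$$
with unlabeled norms taken over $Z_t$. Functions with zero angular mean satisfy $\|f/r\|\le\|\nabla f\|$. Therefore
$$\|z^\perp\nabla\varphi_1\|\le\tfrac34\|f/r\|+Ct^{-1}\|(R/r)^{3/4}z^\perp\|\le\tfrac34\|\nabla f\|+C(R/t)^{3/4}\|\nabla z\| .$$
We absorb the first term on the right. On $T_e\cap Z_{t/2}$ we have $|\nabla z^\perp|\lesssim|\nabla f|+|f|/r$ and $|z^\perp|\lesssim|f|$. This proves (5.7).

*Step 5 (Summation).* Cover $\Lambda^\circ$ by a Whitney family of intervals $|s-s_0|<t/2$. The cylinders $Z_t$ along one edge have bounded overlap. Those on different edges are disjoint by (G2).

The cylinders with $d(x_0)\ge\ell_e/2$ contribute $O(\delta^{3/2}\|\nabla z\|_\Omega^2)$ to the first term on the right of (5.7). Each remaining cylinder lies in a ball $B(a,2d(x_0))$. For each $i\geq0$, boundedly many of those at $a$ have $d(x_0)\sim2^i\rho_a$. By (5.6), they contribute at most
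$$C\sum_{i\ge0}2^{-3i/2}\,2^{5i/4}\,\delta\mathcal E_a\lesssim\delta\mathcal E_a .$$
Add (5.5), and (5.6) with $t=3\rho_a$. Summing over the disjoint balls $B(a,3\ell_a)$ proves the estimate. The last assertion follows from $o_a(b)^2\lesssim\ell_a\int_{\Lambda\cap B(a,3\ell_a)}|b'|^2$. ∎

### 5.2. An approximate Stokes flow

Apply Proposition 1 to $(p,p_v)$ with $\kappa=L_p/K$. Since $K\ell_e^2\lesssim k_e$,
$$K\mathcal D(p,p_v)+L_p\int_{\Gamma^\circ}\big(|p-\bar p|^2+R^2|\partial_sp|^2\big)\lesssim\delta E. \tag{5.8}$$
The identity $Q'=-2\pi R\bar J$ and (A1) give $\int_\Lambda\ell^2|Q'|^2/k_e\lesssim E$. On $\Lambda^\circ$ we have $Q''=-2\pi RL_p(p_v'-\bar p')$. Using (5.8), (A1) and the bound $\sup Q^2\lesssim\int(\ell^{-1}Q^2+\ell|Q'|^2)$ on intervals of length $\ell$, we obtain
$$\int_\Lambda\frac{R^2|Q'|^2}{k_e}+\int_{\Lambda^\circ}\frac{R^4|Q''|^2}{k_e}\lesssim\delta^2E,\qquad \sum_{\text{end zones}}\frac R{k_e}\sup Q^2\lesssim\delta E. \tag{5.9}$$

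Put $\nu_e(r)=r^{-1}\int_0^r\omega_e(r')\,r'\,dr'$, so that $\nu_e(R_e)=1/(2\pi R_e)$. With the radial unit vector $\mathbf e_r$, define on $T^\circ$
$$\hat u=\hat Q\,\omega_e\tau-\hat Q'\nu_e\,\mathbf e_r .$$
This field is divergence free. On the wall it equals $\hat Jn$, where $\hat J=-\hat Q'/(2\pi R_e)$. At $s=\rho_a$ it is a Poiseuille flow with rate $Q|_e(a)$.

At a port we continue this Poiseuille flow up to $I_a$. At an interior vertex we cut off the Poiseuille flows in $3\rho_a/4<s<\rho_a$. The resulting divergence has mean zero by Kirchhoff's law. We remove it by a field in $H_0^1(N_a)$, using Bogovskii's operator [4, Ch. III.3], whose norm is uniform by (G3). Thus $\hat u\in\mathbf V$, and $\hat u=0$ on $\Gamma_{*,a}$. By scaling,
$$\|\nabla\hat u\|^2_{N_a}+R^{-2}\|\hat u\|^2_{N_a}\lesssim R^{-3}\sum_{e\ni a}Q|_e(a)^2 .$$
We have $|\omega_e|+R|\nabla\omega_e|\lesssim R^{-2}$ and $|\nu_e|+R|\nabla(\nu_e\mathbf e_r)|\lesssim R^{-1}$. Since $\eta R^{-4}\sim1/k_e$, (5.9) implies
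$$\eta\int_{\Omega_v}\big(|\nabla\hat u-\nabla u^P|^2+R^{-2}|\hat u-u^P|^2\big)\lesssim\delta E. \tag{5.10}$$

Outside the end zones, $J-\hat J=-L_p(p-\bar p)$. In an end zone, the $L^2$ norm of $\hat J$ is bounded by a constant times that of $J$. Hence (5.8) and Lemma 1(iii) give
$$\frac1{L_p}\|J-\hat J\|_\Gamma^2+L_p\sum_a\|p-p_v(a)\|^2_{\Gamma_{*,a}}\lesssim\delta E. \tag{5.11}$$
Here replacing $\Pi p_v$ by $p_v(a)$ costs $CK\int_\Lambda R^2|p_v'|^2\lesssim\delta^2E$.

The function $J-\hat J$ has mean zero over each end zone, and over each circle outside the end zones. The trace and Poincaré inequalities, (5.11) and $RL_p\lesssim K$ therefore yield
$$\Big|\int_\Gamma(J-\hat J)\psi\Big|\lesssim(\delta E)^{1/2}K^{1/2}\|\nabla\psi\|_{T^\circ\cup\bigcup_aB_a}\qquad(\psi\in H^1(\Omega)). \tag{5.12}$$

### 5.3. Energy estimates

*Step 1 (Stokes residual).* Let $w\in\mathbf V$. In this step, $\approx$ denotes equality up to $O\big((\delta E)^{1/2}\mathsf a(w,w)^{1/2}\big)$. Write $w=w_s\tau+w_\perp$ on $T^\circ$. By (5.10),
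$$2\eta\int_{\Omega_v}D\hat u:Dw\approx\eta\int_{T^\circ}\Big(2Q'\omega_e\,\partial_sw_s+Q\nabla\omega_e\cdot\partial_sw_\perp+Q\nabla\omega_e\cdot\nabla w_s\Big).$$
The first term is $\approx0$ by (5.9). In the second we integrate by parts in $s$. By Lemma 1(ii), the bulk term is bounded by a constant times
$$\Big(\eta\int_\Lambda R^{-2}|Q'|^2\Big)^{1/2}\eta^{1/2}\|Dw\|_{\Omega_v}.$$
Each end term is bounded by $C\eta R^{-3/2}|Q(\rho_a)|\,\|Dw\|_{N_a}$. Thus the second term is also $\approx0$.

Let $F(s)$ be the integral of $w_s$ over the cross-section. We have $w_s=0$ on the wall and $-\eta\Delta\omega_e=1/k_e$. So the third term equals $-\int_{\Lambda^\circ}p_v'F$. Let $F_{a,e}$ be the flux of $w$ from $N_a$ into the tube $e$. Since $\operatorname{div}w=0$,
$$-\int_{\Lambda^\circ}p_v'F=\sum_a\sum_{e\ni a}p_v|_e(\rho_a)\,F_{a,e}-\int_{\Gamma^\circ}\Pi p_v\,w\cdot n,\qquad \sum_{e\ni a}F_{a,e}=-\int_{\Gamma_{*,a}\cup I_a}w\cdot n,$$
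with $I_a=\emptyset$ at interior vertices. Replacing $p_v|_e(\rho_a)$ by $p_v(a)$ produces errors of size $C\eta R^{-3/2}\sup|Q|\,\|Dw\|_{N_a}$, whose sum is $\approx0$. The port terms then cancel $\mathsf P(w)$. By (5.11),
$$\mathsf a(\hat u,w)+\int_{\Gamma_*}p\,w\cdot n+\mathsf P(w)\approx\frac1{L_p}\int_{\Gamma^\circ}(\hat J-J)\,w\cdot n+\sum_a\int_{\Gamma_{*,a}}(p-p_v(a))\,w\cdot n\approx0. \tag{5.13}$$

*Step 2 (Darcy residual).* Let $q\in H^1(\Omega_t)$ vanish on $\Sigma_D$. Testing (2.2) with $(\tilde q,0)$ gives
$$K\int_{\Omega_t}\nabla p\cdot\nabla q-\int_{\Gamma_*}q\,\hat u\cdot n=-K\int_{\Omega_v}\nabla p\cdot\nabla\tilde q+\int_\Gamma(J-\hat J)\tilde q .$$
By (5.8), (5.12) and Lemma 1(i), this is $O\big((\delta E)^{1/2}K^{1/2}\|\nabla q\|_{\Omega_t}\big)$.

*Step 3 (Adding).* Choose $w=u_*-\hat u$ and $q=p_*-p$. Subtract the two residual identities from (2.1) and add the results. The coupling terms cancel, and
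$$\mathsf a(w,w)+K\|\nabla q\|_{\Omega_t}^2\lesssim\delta E. \tag{5.14}$$
Together with Lemma 1(ii), (5.10) and (5.11), this proves (4.1).

*Step 4 (Dissipation).* The quadratic functional
$$\mathcal J(u,q)=\tfrac12\mathsf a(u,u)+\int_{\Gamma_*}q\,u\cdot n+\mathsf P(u)-\tfrac K2\|\nabla q\|^2_{\Omega_t}$$
is stationary at $(u_*,p_*)$, where its value is $-E_*/2$. Test (2.1) with $u_*$ to see the latter. Its quadratic part at the error $(w,q)$ is $O(\delta E)$ by (5.14), provided that the term $\int_{\Gamma_*}q\,w\cdot n$ is. The Darcy equation and Step 2 give
$$\int_{\Gamma_*}q\,w\cdot n=K\|\nabla q\|^2_{\Omega_t}+O(\delta E)=O(\delta E).$$
Hence $\mathcal J(\hat u,p)=-E_*/2+O(\delta E)$.

We now evaluate $\mathcal J(\hat u,p)$ directly. Outside the end zones,
$$2|D\hat u|^2=(Q\,\partial_r\omega_e-Q''\nu_e)^2+O(R^{-4}|Q'|^2).$$
By (5.9) and (5.10), $2\eta\|D\hat u\|_{\Omega_v}^2=\int_\Lambda Q^2/k_e+O(\delta E)$. Orthogonality on circles, (5.8) and (5.11) give $L_p^{-1}\|\hat J\|_\Gamma^2=L_p^{-1}\|J\|_\Gamma^2+O(\delta E)$. By (5.12) and (5.8),
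$$\int_\Gamma p\hat J=\int_\Gamma pJ+O(\delta E),\qquad K\|\nabla p\|^2_{\Omega_v}\lesssim\delta E .$$
Finally, integrating $p_v'Q$ by parts on $\Lambda$ gives
$$\mathsf P(\hat u)+\int_\Gamma pJ=-\int_\Lambda\frac{Q^2}{k_e}-\frac1{L_p}\int_\Gamma J^2 .$$
Thus $\mathcal J(\hat u,p)=-E/2+O(\delta E)$, and (4.2) follows.

### 5.4. Optimality

In the setting of (4.3), the pressures are bounded by the maximum principle. Hence $Q'=O(\delta)$, and $Q$ and $E$ are bounded. Also $\eta\sim R^4$ and $R\sim\delta$. By (4.1), the fields $R_a^2u_*(a+R_ax)$ are bounded in $H^1$ on the fixed connected set $(\Omega_v\cap B_a-a)/R_a$. A subsequence converges weakly to a Stokes flow $u_0$, which is real analytic.

Suppose that (4.3) fails along this subsequence. Then, in the rescaled tubes around $e$ and $e'$,
$$\nabla u_0=Q_0\,\tau_e\otimes\nabla\omega_e\quad\text{and}\quad\nabla u_0=Q_0'\,\tau_{e'}\otimes\nabla\omega_{e'},$$
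respectively, with rescaled profiles and $Q_0\ne0$. By analyticity these two affine matrix fields coincide. This is impossible, because $\tau_e$ and $\tau_{e'}$ are not parallel. ∎

**Remark.** In [6, 7], the trace of $p$ in the coupling is replaced by $\bar p$. Inserting $(p,p_v)$ into that version of (2.2) leaves the residual $-L_p\int_\Gamma(p-\bar p)(q-\bar q)$. By (5.8), this is $O\big((\delta E)^{1/2}K^{1/2}\|\nabla q\|_\Omega\big)$. So the two reduced solutions also differ by $O((\delta E)^{1/2})$ in the energy norm of the averaged model.

## 6. Proof of Theorem 2

Now $R$ and $\ell$ are the constants in (A2). Note that $\ell\lesssim1$, $k_e\sim\ell^2$ and $|\Gamma|\lesssim1$.

Let $P=\max_a|P_a|$. Testing (2.2) with $((\pm p-P)_+,(\pm p_v-P)_+)$ gives $|p|,|p_v|\le M$. Hence $|J|\lesssim1$ and $|Q'|\lesssim R$. By (3.1), (3.2) and (A4),
$$\|\nabla p\|_{L^6(\Omega)}+\|J\|_{L^\infty}+\ell^{-2}\|Q\|_{L^\infty}+E\lesssim1. \tag{6.1}$$

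### 6.1. Non-concentration with sources

**Lemma 3.** *If (5.1) holds with $\mathcal F\in W^{1,6/5}(\Omega)'$, then*
$$\mathcal D(z,b)\lesssim\delta\big(\mathcal E(z,b)+\ell^2\|b'\|_\Lambda^2+\|\mathcal F\|_{(W^{1,6/5})'}^2\big).$$

*Proof.* By (G1), $|\Sigma|\ge\frac7{16}|\partial\Omega|$. Apply (3.2) to the functional $\psi\mapsto\mathcal F(\psi)-\mathcal F(1)|\Sigma|^{-1}\int_\Sigma\psi$, and extend the solution $G$ to $\mathbb R^3$. Then $\gamma:=\|\nabla G\|_{L^6(\mathbb R^3)}\lesssim\|\mathcal F\|_{(W^{1,6/5})'}$.

For $x\in\Lambda$, let $g(x)$ be the mean of $G$ over $B(x,R)$. Let $\mathcal T$ be the neighborhood in Lemma 2. The trace, Poincaré and Hölder inequalities give
$$R^2\|g'\|_\Lambda^2+R^{-1}\|G-\Pi g\|_\Gamma^2\lesssim\|\nabla G\|_{\mathcal T}^2\lesssim\delta^{4/3}\gamma^2 .$$
Morrey's inequality and the bound on the number of vertices give
$$\ell\sum_ao_a(g)^2\lesssim\ell^2\sum_a\|\nabla G\|^2_{L^6(B(a,4\ell_a))}\lesssim\gamma^2 .$$
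Let $z_2\in H^1(\Omega)$ solve
$$\int_\Omega\nabla z_2\cdot\nabla\psi+\kappa\int_\Gamma z_2\psi=\kappa\int_\Gamma(\Pi g-G)\psi\qquad(\psi\in H^1(\Omega)).$$
Then $\mathcal E(z_2,0)\lesssim\delta^{4/3}\gamma^2$. The pair $(z-G-z_2,\,b-g)$ solves (5.1) with $\mathcal F=0$. Apply Proposition 1 to it, use $\delta^{4/3}|\log\delta|\lesssim\delta$, and add back the contributions of $(G,g)$ and $(z_2,0)$. ∎

### 6.2. Stability and existence

**Lemma 4.** *In either geometry, let $\|v\|_{L^6}+\|\mathbf b\|_{L^\infty}+\|j\|_{L^\infty}\lesssim1$. If $\Theta$ is a sufficiently large constant, then for $U^1-U^2=Y\in\mathbb V_0$,*
$$\langle\mathcal A(U^1)-\mathcal A(U^2),Y\rangle\ge c_0\|Y\|_{\mathbb V}^2-C\|Y\|_{\mathbb H}^2,$$
*with $c_0>0$ and $C$ independent of the network.*

*Proof.* Write $Y=(\boldsymbol y,y_c)$. The principal parts control all gradients in $\|Y\|_{\mathbb V}$. The cross term $\chi_c(\nabla(y_P+y_H),\nabla y_\sigma)$ is absorbed by choosing $\Theta$ large.

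By Lemma 1(i), $\|y\|_{L^3(O)}^2\lesssim\|y\|_O\|y\|_{H^1(O)}$ holds uniformly. Also $\|y\|_O^2\le(y,\mathcal Ny)^{1/2}\|y\|_{H^1(O)}$. The transport terms are bounded by constants times
$$\|y_\alpha\|_{L^3}\|\nabla\mathcal Ny_\alpha\|_O,\qquad\|y_\sigma\|_{L^3}\|\nabla y_\sigma\|_O,\qquad\|y_c\|_v\|\nabla y_c\|_v .$$
These terms, the Lipschitz terms and $(\nabla y_\alpha,\nabla\mathcal Ny_\alpha)$ are therefore at most $\theta\|Y\|_{\mathbb V}^2+C_\theta\|Y\|_{\mathbb H}^2$, for any $\theta>0$.

Because of the upwinding, the difference of the wall fluxes is $L_\sigma(y_c-y_\sigma)+\theta_1y_c-\theta_2y_\sigma$, with $0\le\theta_i\le|j|$. Its product with $y_c-y_\sigma$ is at least $\frac12L_\sigma(y_c-y_\sigma)^2-Cy_c^2$. The scaled trace inequality gives
$$\|y_c\|_W^2\lesssim R\ell^{-2}\|y_c\|_v^2+R\delta^2\|\nabla y_c\|_v^2 .$$
The first term is admissible by (A2). The second is absorbed for small $\delta$. ∎

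For a fixed network and such velocities, $\mathcal A$ is Lipschitz from $\mathbb V$ to $\mathbb V_0'$. By (6.1), Lemma 4 and the theory of monotone operators [8, Ch. 2], the 3D-1D model has a unique weak solution.

For the resolved model, truncate the $L^2$ fields $v,\mathbf b,j$. For a fixed network and bounded fields, the same argument gives a solution. Since $\mathcal C$ is bounded, the transport terms are bounded in $\mathbb V_0'$ independently of the truncation. Lemma 4 with zero velocities then bounds the solutions in the class of Definition 1. By the Aubin–Lions lemma, the diffusing components and their traces converge strongly in $L^2$ along a subsequence. The other two components converge by Grönwall's lemma. The limit is a weak solution.

### 6.3. Uniform regularity of the 3D-1D solution

The constant function $U_0$ solves the equation with right-hand side $\mathcal A(U_0)$. Lemma 4 and (A5) give $\|U(h)-U_0\|_{\mathbb H}\lesssim h$. Applying Lemma 4 to $U(\cdot+h)$ and $U$, we obtain
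$$\|\partial_tU\|_{L^\infty(0,T;\mathbb H)}+\|\partial_tU\|_{L^2(0,T;\mathbb V)}+\|U\|_{L^\infty(0,T;\mathbb V)}\lesssim1. \tag{6.2}$$
Put $A(t)=1+\|\partial_tU(t)\|_{\mathbb V}$. The following estimates hold for almost every $t$.

The Cahn–Hilliard equation shows that $|\langle\mu_\alpha,\xi\rangle|\lesssim\|\mathcal N\xi\|_{H^1}=\|\xi\|_{(H^1)'}$. Thus $\|\mu_\alpha\|_{H^1}\lesssim1$, and the equation holds for all test functions in $H^1(\Omega)$. By (3.2) and (6.1),
$$\|\nabla\phi_\alpha\|_{L^6}+\|\nabla\phi_\beta\|_{L^6}\lesssim1,\qquad\|\nabla\mu_\alpha\|_{L^6}\lesssim A(t), \tag{6.3}$$
for $\alpha\in\{P,H\}$ and $\beta\in\{MDE,TAF\}$.

The pair $(\phi_\sigma,c)$ solves (5.1) with $\kappa=L_\sigma/D_\sigma$. The right-hand side consists of an $L^2$ function, the divergence of an $L^6$ field and a bounded density on $\Gamma$. By (3.1) and Lemma 3,
$$\mathcal D(\phi_\sigma,c)\lesssim\delta. \tag{6.4}$$

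Next, $\|J_\sigma\|_\Gamma^2\lesssim L_\sigma\lesssim1/R$. By (2.4), the flux $F=\pi\ell_e^2D_vc'-\mathcal C(c)Q$ satisfies $\|F\|_\Lambda\lesssim\ell$ and $\|F'\|_\Lambda\lesssim1$ edgewise. The one-dimensional Sobolev inequality gives $\sum\sup F^2\lesssim\ell$, where the sum is over the end zones. We apply the same inequality to $\partial_tc$, and recall that $|\Lambda^\bullet|\lesssim R\ell^{-3}$. This yields
$$\int_{\Lambda^\bullet}\big(\ell^2|c'|^2+\ell^{-2}Q^2\big)+\ell^2R\sum_{\text{end zones}}\sup|\partial_tc|^2\lesssim\delta A(t)^2. \tag{6.5}$$

### 6.4. Consistency

Let $\mathcal A_\circ$ be the operator of the resolved geometry with the velocities $(-K\nabla p,\ \delta^2u^P,\ J^\circ)$. By (6.1), Lemma 4 applies to it. We claim that
$$\|\partial_t\mathcal LU+\mathcal A_\circ(\mathcal LU)\|_{\mathbb V_{*,0}'}\lesssim\delta^{1/2}A(t). \tag{6.6}$$
Fix $\Xi=(\boldsymbol\xi,\zeta)\in\mathbb V_{*,0}$ with norm one. We test the 3D-1D equations with transferred test functions and subtract.

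*Step 1 (Tissue terms).* We use the extensions from Lemma 1(i). Since $|\Omega_v|\lesssim\delta^2$, Hölder's inequality gives $\|f\|_{\Omega_v}\lesssim\delta^{2/3}\|f\|_{L^6(\Omega)}$. This applies in particular to every extended $H^1$ test function.

Let $\mu_\alpha^\circ$ be the chemical potential of $\mathcal LU$ in the resolved geometry. For $\xi\in H^1(\Omega_t)$,
$$\langle\mu_\alpha^\circ,\xi\rangle-\int_{\Omega_t}\mu_\alpha\xi=\int_{\Omega_v}\big((\mu_\alpha-f_\alpha)\tilde\xi-\varepsilon_\alpha^2\nabla\phi_\alpha\cdot\nabla\tilde\xi\big)=O(\delta^{2/3})\|\xi\|_{H^1}.$$
Put $\psi=\mathcal N\xi_\alpha$, computed on $\Omega_t$. Then $\int_{\Omega_t}\mu_\alpha(\xi_\alpha-\psi)=\int_{\Omega_t}\nabla\mu_\alpha\cdot\nabla\psi$. Testing the 3D-1D equation with $\tilde\psi$ leaves
$$\int_{\Omega_v}\big((\partial_t\phi_\alpha-S_\alpha)\tilde\psi+(m_\alpha\nabla\mu_\alpha-\mathcal C(\phi_\alpha)v)\cdot\nabla\tilde\psi\big)=O(\delta^{2/3}A(t)),$$
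by (6.1)–(6.3). The equations for $MDE$ and $TAF$ are treated in the same way. Those for $N$ and $ECM$ hold exactly. The volume terms for the nutrient leave the analogous integral over $\Omega_v$. It is $O(\delta^{1/2})$, because $\|\nabla\phi_\sigma\|_{\Omega_v}^2\lesssim\delta$ by (6.4).

*Step 2 (Vessel terms).* Let $\langle\zeta\rangle$ be the cross-sectional mean of $\zeta$. Let $\zeta_a$ be the mean of $\zeta$ over $N_a$, and set $\zeta_a=0$ at ports. Define
$$\check\zeta=\zeta_a+\chi(s/\rho_a)(\langle\zeta\rangle-\zeta_a)\quad\text{in the end zones},\qquad\check\zeta=\langle\zeta\rangle\quad\text{elsewhere}.$$
Then $\check\zeta\in H^1(\Lambda)$ vanishes at the ports. By Poincaré's inequality, $\|\check\zeta\|_v+\|\check\zeta'\|_v\lesssim1$. Note also that $\|\nabla\zeta\|_{\Omega_v}\le\delta$.

In the end zones and junctions, the storage, diffusion and transport terms of each model are $O(\delta^{1/2}A(t))$ by (6.5). Outside them, the storage and diffusion terms of the two models coincide. The transport terms differ by
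$$\int_{\Lambda\setminus\Lambda^\bullet}\mathcal C(c)\,Q\,\theta',\qquad\theta(s)=\int_{r<R_e}\Big(\omega_e-\frac1{\pi R_e^2}\Big)\zeta .$$
The weight in $\theta$ has mean zero. Hence $\|\theta\|_{\Lambda\setminus\Lambda^\bullet}\lesssim\|\nabla\zeta\|_{\Omega_v}$ and $|\theta(2\rho_a)|\lesssim R^{-1/2}\|\nabla\zeta\|_{\Omega_v\cap B_a}$. We integrate by parts. Since $\|(\mathcal C(c)Q)'\|_\Lambda\lesssim1$, the bulk term is $O(\delta)$. The sum of the end terms is bounded by
$$C\ell^2R^{-1/2}\ell^{-3/2}\delta=C\delta^{1/2}.$$

*Step 3 (Wall terms).* Outside the end zones, the two walls and the two fluxes coincide. There the wall terms differ by the integral of $J_\sigma(\zeta-\Pi\langle\zeta\rangle)$. This is at most
$$C\|J_\sigma\|_\Gamma\,R^{1/2}\|\nabla\zeta\|_{\Omega_v}\lesssim\delta .$$
The remaining parts of $\Gamma$ and $\Gamma_*$ lie in the sets $B_a$. Their total area is $O(R^2\ell^{-3})=O(\delta)$. By (6.4), Lemma 1(iii) and $L_\sigma R\lesssim1$, the integral of $L_\sigma^{-1}J_\sigma^2$ over these parts is $O(\delta)$ in both models.

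For the test functions, $L_\sigma\|\zeta-\xi_\sigma\|_{\Gamma_*}^2\le1$. Comparing $\zeta$ and $\Pi\check\zeta$ with $\zeta_a$, and using Lemma 1(iii) again, we get
$$L_\sigma\sum_a\|\Pi\check\zeta-\tilde\xi_\sigma\|^2_{\Gamma\cap B_a}\lesssim1 .$$
By the Cauchy–Schwarz inequality, these parts of the wall contribute $O(\delta^{1/2})$. This proves (6.6).

### 6.5. Error estimate

Let $\mathcal A_*$ be the resolved operator with its true velocities. Since $0\le\mathcal C\le1$,
$$\|\mathcal A_*(U_*)-\mathcal A_\circ(U_*)\|_{\mathbb V_{*,0}'}\lesssim K\|\nabla(p_*-p)\|_{\Omega_t}+\delta\|u_*-u^P\|_{\Omega_v}+L_\sigma^{-1/2}\|u_*\cdot n-J^\circ\|_{\Gamma_*}.$$
The right-hand side is $O(\delta^{1/2})$ by Theorem 1, (6.1) and (A2). In the middle term we use $\eta\sim\delta^2R^2$.

Test the difference of the equations with $Y=U_*-\mathcal LU$. Lemma 4 and (6.6) give
$$\frac d{dt}\|Y\|_{\mathbb H_*}^2+c_0\|Y\|_{\mathbb V_*}^2\le C\|Y\|_{\mathbb H_*}^2+C\delta A(t)^2 .$$
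We have $Y(0)=0$, and $\int_0^TA^2\lesssim1$ by (6.2). Grönwall's lemma yields (4.4). ∎

## 7. Summary and outlook

We have shown that the 3D-1D flow model approximates the resolved Stokes–Darcy problem with the optimal relative error $\delta^{1/2}$, uniformly over branching networks. Port conductances are accurate to order $\delta$. The rate $\delta^{1/2}$ carries over to a multispecies phase-field tumor model with chemotaxis, haptotaxis, interstitial transport and Kedem–Katchalsky exchange.

Theorem 2 does not cover every term proposed in [3]. It uses constant mobilities and Lipschitz nonlinearities, and it omits the Korteweg force, so the tumor does not act back on the flow. Including that force would require a stability estimate for the three-dimensional Cahn–Hilliard–Darcy system in place of Lemma 4. Curved, tapering and growing vessels are also left open.
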